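\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cp}{{\rm Cap}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Removable sets and complete blow-up for\\[2mm] nonlocal elliptic equations with absorption}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Lo$ be an operator of fractional $p$-Laplace type with a measurable kernel, $0<s<1<p<N/s$, $q>p-1$, and let $K\subset\R^N$ be an arbitrary compact set of measure zero. The upper envelope $U_K$ of the nonnegative subsolutions of $\Lo u+u^q=0$ in $\R^N\setminus K$ is zero, a nontrivial solution, or identically infinite. We give a necessary and sufficient geometric condition for each case, with a two-sided estimate of $U_K$ at every scale. The conditions depend only on $N$, $sp$ and $q/(p-1)$. When $q<\frac{N(p-1)}{N-sp}$, finiteness of $U_K$ reduces to one explicit integral test. For larger $q$ the Baras--Pierre theorem fails: some sets of zero Bessel capacity and zero Hausdorff dimension carry singular solutions, and no Borel condition on $K$ characterizes removability.
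\end{abstract}

\tableofcontents

\section{Introduction}

Let $K\subset\R^N$ be a nonempty compact set of Lebesgue measure zero, $0<s<1<p<N/s$ and $q>p-1$. We ask how large a nonnegative solution of
\begin{equation}\label{eq}
\Lo u+u^q=0\quad{\rm in}\quad K^c=\R^N\setminus K
\end{equation}
can be. Here
$$
\Lo u(x)={\rm p.v.}\int_{\R^N}J(u(x)-u(y))\,k(x,y)\,dy,\qquad J(t)=|t|^{p-2}t,
$$
and $k$ is symmetric and measurable, with $\Lambda^{-1}\le k(x,y)|x-y|^{N+sp}\le\Lambda$. The fractional Laplacian $(-\Delta)^s$ is the simplest example.

For $-\Delta u+u^q=0$ the answer is known. Brezis and V\'eron \cite{BV} proved that points are removable when $q\ge N/(N-2)$, and V\'eron \cite{V} described the weak and strong singularities which occur for smaller $q$. Baras and Pierre \cite{BP} showed that $K$ is removable exactly when its Bessel capacity $C_{2,q'}(K)$ vanishes. By the Keller--Osserman estimate there is always a maximal solution. It was estimated from both sides in terms of $C_{2,q'}$ by Labutin \cite{La} and by Marcus and V\'eron \cite{MV}.

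Chen and V\'eron \cite{CV1} discovered that the maximal solution may fail to exist for $(-\Delta)^s$. They studied the solutions with data $j\delta_0$ and found that, as $j\to\infty$, these can tend to infinity at every point although the absorption is superlinear. In \cite{CV3} they completed the description of the nonnegative solutions when $K$ is a point: strong singularities exist exactly when $1+\frac{2s}N<q<\frac N{N-2s}$. Less is known for other sets. Solutions which blow up on a smooth hypersurface are constructed in \cite{CFQ}. Measure data are treated in \cite{CV2,G}; see also \cite{DK} for stable operators and \cite{BNV} for the $p$-Laplacian. Kim and Lee \cite{KL} proved removability theorems for $\Lo$ under an integrability assumption on the solution, and the equation with a source term is considered in \cite{AGHW}. We know of no published characterization of the removable sets of (\ref{eq}), or of the sets which produce complete blow-up, even for $(-\Delta)^s$. We obtain both.

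Throughout the paper
$$
\sigma=sp,\quad \theta=\frac q{p-1},\quad \theta'=\frac\theta{\theta-1},\quad b=\frac\sigma{\theta-1},\quad \gamma=N-b,\quad d=\gamma-\sigma .
$$
Thus $b\theta=b+\sigma=N-d$. The exponents of \cite{CV1} become
$$
q_*=(p-1)\Big(1+\frac{sp}N\Big),\qquad q^*=\frac{N(p-1)}{N-sp},
$$
and correspond to $\gamma=0$ and $d=0$ respectively. The weak form of $\Lo$ is
$$
\mathcal E(u,\phi)=\frac12\iint J(u(x)-u(y))(\phi(x)-\phi(y))\,k(x,y)\,dxdy .
$$

\begin{definition}
We denote by $\Su(K)$ the set of nonnegative $u\in W^{s,p}_{loc}(K^c)\cap L^q_{loc}(K^c)$ such that
$$
\|u\|_*:=\int_{\R^N}\frac{u^{p-1}\,dx}{(1+|x|)^{N+\sigma}}<\infty
\quad\mbox{and}\quad
\mathcal E(u,\phi)+\int u^q\phi\,dx\le0
$$
for all nonnegative $\phi\in C_c^\infty(K^c)$. The essential supremum of this family is denoted by $U_K$. The set $K$ is removable if $U_K=0$.
\end{definition}

As in \cite{BV}, removability refers to the differential inequality. A solution of $\Lo u+|u|^{q-1}u=0$ in $K^c$, of any sign, satisfies $|u|\le U_K$. So $U_K$ is the best Keller--Osserman bound for subsolutions, and it bounds all solutions.

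Dyadic cubes are half-open, and $Q_0=[0,1)^N$. For a cube or a ball $R$ with centre $x_R$ and side or radius $\ell_R$, put
$$
\Pi_R(x)=\Big(1+\frac{|x-x_R|}{\ell_R}\Big)^{-N-\sigma}.
$$
The {\it load} of a function $u\ge0$, or of a family $\F$ of dyadic cubes, at $R$ is
$$
\tau_u(R)=\ell_R^{-\gamma}\int u^{p-1}\Pi_R\,dx,\qquad
\tau_\F(R)=\ell_R^{-\gamma}\sum_{F\in\F,\ \ell_F\le\ell_R}\ell_F^\gamma\,\Pi_R(x_F).
$$
We write $\Cp=C_{\sigma,\theta'}$ for the Bessel capacity \cite{AH}, and $\Cp_Q(E)=\Cp(\ell_Q^{-1}(E\cap Q))$. Points have positive capacity exactly when $d<0$.

\begin{definition}\label{casc}
Fix $\varepsilon,A>0$. Given a family $\F$ of dyadic cubes, call a dyadic cube $R$ heavy if $\tau_\F(R)>A$. The family $\F$ is a cascade on $K$ if:\smallskip

\noindent (a) its union is bounded, $\sum_{F\in\F}\ell_F^\gamma<\infty$, and for each $\delta>0$ only finitely many $F\in\F$ satisfy $\dist(F,K)>\delta$;\smallskip

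\noindent (b) every $F\in\F$ satisfies $\Cp_F\big(K\cup\bigcup\{R\subset F:R\mbox{ heavy}\}\big)\ge\varepsilon$.\smallskip

\noindent We set $\tau_K(R)=\sup\tau_\F(R)$, the supremum being over all cascades on $K$.
\end{definition}

The definition records two effects. A set of substantial capacity in $F$ can raise $u^{p-1}$ to the level $\ell_F^{-b}$, and so creates a mass $\ell_F^\gamma$. A large mass acts at a distance and raises $u^{p-1}$ to the level $\ell_R^{-b}$ on a whole heavy cube $R$. This cube then behaves as if it were part of $K$. Our main theorem says that these two effects account for everything.

\begin{teo}\label{T1}
There is $\varepsilon_0=\varepsilon_0(N,\sigma,\theta)>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $A\ge A_0(N,s,p,q,\Lambda,\varepsilon)$. Then for every dyadic cube $R$,
\begin{equation}\label{two}
C^{-1}\big(1+\tau_K(R)\big)\le1+\tau_{U_K}(R)\le C\big(1+\tau_K(R)\big),
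\end{equation}
where $C$ does not depend on $K$ or $R$. Furthermore,\smallskip

\noindent (i) $K$ is removable if and only if $\Cp(K)=0$ and the only cascade on $K$ is the empty family;\smallskip

\noindent (ii) if $\tau_K(Q_0)<\infty$, then $U_K$ belongs to $\Su(K)$ and is the maximal solution of (\ref{eq});\smallskip

\noindent (iii) if $\tau_K(Q_0)=\infty$, then $U_K=\infty$ almost everywhere. This holds for every $K$ when $q\le q_*$.
\end{teo}

Cascades do not involve the operator, and the same $\varepsilon$ and $A$ can be used for any two operators with the same $N$, $\sigma$ and $\theta$. This gives:

\begin{corollary}
The class of removable sets and the class of sets with $U_K\equiv\infty$ depend only on $N$, $sp$ and $q/(p-1)$. If $sp<2$, they are the same as for $(-\Delta)^{sp/2}v+v^{q/(p-1)}=0$.
\end{corollary}

In the range considered in \cite{CV1} the criterion has a closed form. For $K\subset B_1$ let
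$$
\Gamma(K)=\sup_\mu\int_{B_2}\Big(\int_K\frac{d\mu(y)}{|x-y|^{N+sp}}\Big)^{\frac{p-1}q}dx,
$$
where $\mu$ runs over the probability measures on $K$.

\begin{teo}\label{T2}
Let $K\subset B_1$. Then $\|U_K\|_*\le C\,\Gamma(K)^{\theta'}$. If $q<q^*$, then also $\|U_K\|_*\ge C^{-1}\Gamma(K)^{\theta'}$, so that $U_K$ is finite if and only if $\Gamma(K)<\infty$.
\end{teo}

For one point, $\Gamma<\infty$ means $q>q_*$, which is the threshold of \cite{CV1,CV3}. In the remaining range the two effects can sustain each other through infinitely many scales, with no help from the capacity of $K$.

\begin{teo}\label{T3}
Assume that $q\ge q^*$.\smallskip

\noindent (i) If the Assouad dimension of $K$ is less than $\gamma$, then $U_K$ is finite, and $K$ is removable if and only if $\Cp(K)=0$.\smallskip

\noindent (ii) Countable compact sets are removable.\smallskip

\noindent (iii) There are compact sets $K'\subset K''$ of zero capacity and zero Hausdorff dimension such that $U_{K'}$ is a nontrivial solution and $U_{K''}\equiv\infty$.\smallskip

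\noindent (iv) In the space of nonempty compact sets with the Hausdorff metric, no Borel class contains all the removable sets and none of the sets with $U_K\equiv\infty$.
\end{teo}

By $(iii)$, the Baras--Pierre theorem has no direct nonlocal analogue. The vanishing of an outer regular capacity and the convergence of a Wiener series are Borel conditions on $K$. By $(iv)$, no such condition can replace the cascades in Theorem \ref{T1}. We point out one limitation: when $U_K\equiv\infty$ the envelope is taken over subsolutions, and we do not claim that exact solutions always reach it.

Test functions made from capacitary potentials go back to \cite{BP,La}. In the semilinear case the operator is moved onto the test function. This is not possible here, and we use instead an estimate of the flux which can be absorbed into itself. The dyadic potentials are those of \cite{HW,PV}. The last step in the proof of Theorem \ref{T2} follows Quinn and Verbitsky \cite{QV}, and the reduction in Theorem \ref{T3}\,$(iv)$ is of the type used in \cite{KLW}.

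Section 2 collects the tools on subsolutions and capacities. Section 3 contains the capacitary estimate. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5.

\section{Preliminaries}

Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N,s,p,q,\Lambda$. We write $v=u^{p-1}$, and $aR$ for the concentric dilate of $R$. The change $u\mapsto\ell^{b/(p-1)}u(\ell\,\cdot)$ preserves the class of equations and the loads. Weak inequalities for $\Lo$ are understood for functions in $W^{s,p}_{loc}$ with $\||u|\|_*<\infty$. They extend to bounded nonnegative test functions in $W^{s,p}$ with compact support. Dirichlet problems in balls are solved by monotone operator theory and obey the comparison principle, as in \cite{KKP}.

\subsection{Subsolutions}

\begin{lemma}\label{int}
Let $B$ be a ball of radius $r$, $u\ge0$ and $\Lo u\le0$ in $2B$. Then
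$$
\sup_{B}v\le Cr^{-b}\tau_u(B),\qquad [u]_{W^{s,p}(B)}^p\le Cr^{N-\sigma}\big(r^{-b}\tau_u(B)\big)^{\frac p{p-1}}.
$$
If $\Lo u+u^q\le0$ in $2B$, then $\fint_{\frac12B}u^q\le Cr^{-b\theta}\tau_u(B)$.
\end{lemma}
\pf The first two bounds are the local boundedness and Caccioppoli estimates of \cite{DKP,KKP}. The mean of $u^p$ which appears there is replaced by the mean of $u^{p-1}$ through the usual iteration on radii. For the last bound, test with a Lipschitz cut-off equal to $1$ on $\frac12B$ and supported in $\frac34B$, and use H\"older's inequality and the first two bounds.\fin

Every $u\in\Su(K)$ tends to $0$ at infinity. Indeed, if $|x_B|=4r\to\infty$, then
$$
r^{-b\theta}\tau_u(B)\le C\int v(y)(r+|y|)^{-N-\sigma}dy\to0 .
$$
By the last bound of the lemma, the means of $v$ over large balls centred at $0$ tend to $0$. Hence $r^{-b}\tau_u(B)\to0$, and the first bound applies.

The next lemma keeps track of the nonlocal gain in a maximum of subsolutions.

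\begin{lemma}\label{max}
Let $\Lo z_i\le f_i\in L^1_{loc}(O)$ in an open set $O$, for $1\le i\le n$, and let $z=\max z_i$. Let $(\chi_i(x))_i$ be the uniform probability on $\{i:z_i(x)=z(x)\}$, and put
$$
G_i(x)=\int g_i(x,y)k(x,y)\,dy,\qquad g_i(x,y)=J(z(x)-z_i(y))-J(z(x)-z(y))\ge0 .
$$
Then $\Lo z\le\sum\chi_i(f_i-G_i)$ in $O$.

Suppose instead that $\Lo z_2\le f_2$ in $O$, that $0\le z_1-z_2\in W_0^{s,p}(B)$ for a ball $B\Subset O$, and that $\Lo z_1\le f_1\in L^1(B)$ in $B$ only. Then $\Lo z_1\le f_11_{\{z_1>z_2\}}+f_21_{\{z_1=z_2\}}$ in $O$.
\end{lemma}
\pf Let $0\le\phi\in C_c^\infty(O)$, $\chi_i^t=e^{tz_i}/\sum_je^{tz_j}$ and $J_i=J(z_i(x)-z_i(y))$. Test the $i$-th inequality with $\phi\chi_i^t$ and add. The factor of $k/2$ in the double integral is
$$
(\phi(x)-\phi(y))\sum J_i\chi_i^t(x)+\phi(y)\sum J_i\big(\chi_i^t(x)-\chi_i^t(y)\big).
$$
The first term is dominated independently of $t$. The second is nonnegative. Indeed, $\chi^t_i(x)-\chi^t_i(y)$ has the sign of $z_i(x)-z_i(y)-a$, for a number $a=a(x,y,t)$ independent of $i$, and we may replace $J_i$ by $J_i-J(a)$. So Fatou's lemma applies as $t\to\infty$. The limit of the expression is
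$$
J(z(x)-z(y))(\phi(x)-\phi(y))+\phi(x)\sum\chi_i(x)g_i(x,y)+\phi(y)\sum\chi_i(y)g_i(y,x),
$$
which proves the first assertion. For the second use $\chi_1^t=\min\{1,t(z_1-z_2)\}$ and $\chi_2^t=1-\chi_1^t$.\fin

Thus $\Su(K)$ is closed under maxima and contains $(u-\delta)_+$ along with $u$, for $\delta>0$. It follows that $U_K$ is the increasing limit of a sequence of compactly supported elements of $\Su(K)$.

If $z_i\ge0$, then $g_i(x,y)\ge2^{1-p}z(y)^{p-1}-2z(x)^{p-1}-z_i(y)^{p-1}$. Since also $g_i\ge0$, for any cube or ball $R$ and $x\in R$ we get
\begin{equation}\label{gain}
G_i(x)\ge\ell_R^{-b\theta}\big(c\,\tau_z(R)-C\tau_{z_i}(R)-C\ell_R^{b}z(x)^{p-1}\big).
\end{equation}

\begin{lemma}\label{comp}
Let $a>0$, $f\in L^\infty_{loc}(K^c)$ and $u_n\ge0$. Assume that on each open set $O\Subset K^c$, for large $n$, the $u_n$ are uniformly bounded and $\Lo u_n+au_n^q\le f$. Assume also that either $(u_n)$ increases and $\|u_n\|_*$ is bounded, or $(u_n)$ is bounded in $L^q$ with supports in a fixed ball. Then a subsequence converges a.e. to a function $u$ with $\Lo u+au^q\le f$ in $K^c$, and $\int|u_n^{p-1}-u^{p-1}|\Pi_{Q_0}\to0$.
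\end{lemma}
\pf Caccioppoli's inequality bounds $u_n$ in $W^{s,p}_{loc}(K^c)$. Since $|K|=0$, a subsequence converges a.e. Monotone convergence or equi-integrability gives the convergence of $u_n^{p-1}$. The functions $J(u_n(x)-u_n(y))|x-y|^{-(N+\sigma)/p'}$ are bounded in $L^{p'}(O\times O)$ and converge a.e., hence weakly. We can therefore pass to the limit.\fin

\subsection{Capacities and potentials}

From now on all cubes are dyadic. For a cube $Q$ and a Borel set $E$ let
$$
I_Q(\mu)=\sum_{R\subset Q}\mu(R)^\theta\ell_R^{-d(\theta-1)},\qquad
\kappa(E,Q)=\ell_Q^{-d}\sup\|\mu\|,
$$
where the supremum is over the {\it admissible} measures: those concentrated on $E\cap Q$ with $I_Q(\mu)\le\|\mu\|$. Clearly $\kappa\le1$. By Wolff's inequality and the dual definition of capacity \cite{HW,AH}, $\kappa(E,Q)$ is comparable to $\Cp_Q(E)$, with constants depending on $N,\sigma,\theta$. We recall that $\Cp$ is subadditive, and is continuous along increasing sequences of sets and decreasing sequences of compact sets.

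\begin{lemma}\label{rec}
If $\kappa(E,Q)\le\kappa_0:=(1-2^{-\sigma(\theta-1)/2})^{\frac1{\theta-1}}$, then the children $Q'$ of $Q$ satisfy
$$
\sum\kappa(E,Q')\ell_{Q'}^\gamma\le2^{-\sigma/2}\kappa(E,Q)\ell_Q^\gamma .
$$
\end{lemma}
\pf Let $\ell_Q=1$ and $\kappa=\kappa(E,Q)$. Let $\mu$ be a sum of admissible measures for the children, and $a=\|\mu\|$. Since $I_Q(t\mu)\le t^\theta(a+a^\theta)$, we have $\kappa\ge a(1+a^{\theta-1})^{-1/(\theta-1)}$. Hence $a\le\kappa(1-\kappa^{\theta-1})^{-1/(\theta-1)}\le2^{\sigma/2}\kappa$. The sum to be estimated equals $2^{-\sigma}\sup a$.\fin

In the rest of this section $P$ is a unit cube and $\mu$ is a measure on $P$. For $R\subset P$ put
$$
y_R=\mu(R)\ell_R^{\sigma-N},\qquad \alpha_R=(\mu(R)\ell_R^{-d})^{\theta-1}=\ell_R^\sigma y_R^{\theta-1}.
$$
Then $I_P(\mu)=\sum y_R^\theta|R|=\sum\alpha_R^{\theta'}\ell_R^d$.

\begin{lemma}\label{equi}
Let $\mathcal A$ be a finite family of disjoint subcubes of $P$, with union $E$. There is a measure $\mu$ on $E$, with constant density on each $S\in\mathcal A$, such that $\|\mu\|$ is comparable to $\kappa(E,P)$ and
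$$
I_P(\mu)\le C\|\mu\|,\qquad\alpha_R\le1\quad(R\subset P),\qquad\sum_{S\subset R\subset P}\alpha_R\ge1\quad(S\in\mathcal A).
$$
\end{lemma}
\pf Let $I'$ be the part of $I_P$ given by the cubes which contain a member of $\mathcal A$. Minimize $I'(\mu)-\theta\|\mu\|$ over the masses $\mu(S)\ge0$. At a minimum $\sum_{R\supset S}\alpha_R\ge1$, with equality if $\mu(S)>0$. Hence $I'(\mu)=\|\mu\|$ and $\alpha_R\le1$ for these cubes. Since $N>d$, the cubes inside $S$ also have $\alpha_R\le1$, and they add a geometric series to $I'$. So $I_P(\mu)\le C\|\mu\|$, and $\|\mu\|\le C\kappa(E,P)$. Conversely, if $\mu'$ is admissible, H\"older's inequality gives $\|\mu'\|\le I'(\mu)^{1/\theta'}I_P(\mu')^{1/\theta}$. Thus $\|\mu'\|\le\|\mu\|$.\fin

We need the following known form of Wolff's inequality (see \cite{AH,PV}).

\begin{lemma}\label{wolff}
For each $r>0$, $\ \int\big(\sum_{R\subset P}y_R^r1_{3R}\big)^{\theta/r}dx\le C_rI_P(\mu)$.
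\end{lemma}
\pf This is clear if $r\ge\theta$. Otherwise select cubes $S$, starting from $P$, by taking each time the maximal subcubes in which the density $\mu(R)/|R|$ has more than doubled. The selected cubes contain disjoint sets $E_S$ with $|E_S|\ge|S|/2$. If $S$ is the smallest selected cube containing $R$, then $y_R\le2(\ell_R/\ell_S)^\sigma y_S$. So it suffices to sum over the selected cubes. If $\phi\ge0$ and $\mathcal M$ is the maximal operator, then
$$
\int\phi\sum y_S^r1_{3S}\le C\sum y_S^r\int_{E_S}\mathcal M\phi\le CI_P(\mu)^{r/\theta}\|\phi\|_{(\theta/r)'}.
$$
The lemma follows by duality.\fin

\begin{lemma}\label{pot}
Let $\mu$ have a bounded density, and let $B$ be the ball with centre $x_P$ and radius $10\sqrt N$. The solution $z\in W_0^{s,p}(B)$ of $\Lo z+2z^q=\mu$ satisfies
$$
0\le z\le C\sum_{R\subset P}y_R^{\frac1{p-1}}1_{3R}+C\|\mu\|^{\frac1{p-1}}1_B .
$$
\end{lemma}
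\pf By comparison $0\le z\le Z$, where $Z\in W_0^{s,p}(2B)$ solves $\Lo Z=\mu$. Testing with $\min\{Z,t\}$ and using Sobolev's inequality, we get $|\{Z>t\}|\le C(\|\mu\|t^{1-p})^{N/(N-\sigma)}$. Hence $\int Z^{p-1}\le C\|\mu\|$. The Wolff potential estimate, proved in \cite{KMS} for $p>2-s/N$ and in \cite{KLL} for all $p\le N/s$, gives for a.e. $x\in B$
$$
Z(x)\le C\int_0^1\Big(\frac{\mu(B_t(x))}{t^{N-\sigma}}\Big)^{\frac1{p-1}}\frac{dt}t+C\Big(\int\frac{Z(y)^{p-1}dy}{(1+|x-y|)^{N+\sigma}}\Big)^{\frac1{p-1}}.
$$
The first integral is bounded by the dyadic sum.\fin

\section{A capacitary estimate}

Let $u\in\Su(K)$ have compact support and let $L\ge1$. We call a cube $R$ {\it $u$-heavy} if $\tau_u(R)>L$, and we put
$$
\kappa_u(Q)=\kappa\Big(K\cup\bigcup\{R\subset Q:R\mbox{ is $u$-heavy}\},\,Q\Big).
$$
The function $v$ is integrable, and it is bounded away from $K$. So if $\dist(R,K)\ge\delta$, then $\tau_u(R)\le C(u,\delta)(\ell_R^b+\ell_R^{b\theta})$. For a fixed side, $\tau_u(R)\to0$ as $x_R\to\infty$. Hence, among the $u$-heavy cubes of side at most $\ell_0$, only finitely many lie at distance $\ge\delta$ from $K$.

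\begin{proposition}\label{cap}
There are $C_0,C$, independent of $K$, $u$ and $L$, such that for $\lambda=(C_0L)^{1/\theta}$ and every cube $Q$,
\begin{equation}\label{capest}
\big|\{x\in Q:v(x)>\lambda\ell_Q^{-b}\}\big|\le C|Q|\sum_{P:\ \ell_P=\ell_Q}e^{-|x_P-x_Q|/\ell_Q}\kappa_u(P).
\end{equation}
\end{proposition}
\pf By scaling, $\ell_Q=1$. In this proof all cubes have side at most $1$, and $P$ denotes unit cubes. Put $M^q=C_0L$, $\omega(x)=e^{-|x-x_Q|}$ and $\omega_R=\omega(x_R)$. Fix $\eta\in(0,\theta-1)$, and then $m\ge\max\{2p,\theta'\}$ such that $m-p\ge m(1+\eta)/\theta$.\smallskip

\noindent{\it Step 1: The test function.} Let $K_n$ be the union of the cubes of side $2^{-n}$ whose closure meets $K$. It is a neighbourhood of $K$. In each $P$ take the maximal cubes among those forming $K_n$ and the $u$-heavy ones. There are finitely many in all. Lemma \ref{equi} gives measures $\mu_P$ and numbers $\alpha_R$. We keep $\alpha_R$ when $R$ contains one of these maximal cubes, and set $\alpha_R=0$ otherwise.

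Let $\K=\sum_P\omega_P\|\mu_P\|$. By subadditivity and continuity of the capacity, $\limsup_{n\to\infty}\K\le C\sum_P\omega_P\kappa_u(P)$. It is therefore enough to prove
\begin{equation}\label{goal}
\int_{\{u>M\}}\omega\,dx\le C\K .
\end{equation}
By Lemma \ref{wolff} with $r=\theta-1$, the function $f=\sum_R\omega_R^{1/\theta'}\alpha_R\ell_R^{-\sigma}1_{3R}$ satisfies
\begin{equation}\label{fK}
\int f^{\theta'}dx+\sum_R\omega_R\alpha_R^{\theta'}\ell_R^d\le C\K .
\end{equation}
Define
$$
\zeta_R=\Big(1-\frac{\dist(\cdot,R)}{\ell_R}\Big)_+,\quad\psi=\sum\alpha_R\zeta_R^m,\quad h=(1-\psi)_+,\quad\Phi=\omega h^m .
$$
The function $h$ is Lipschitz. It vanishes on $K_n$ and on every $u$-heavy cube.\smallskip

\noindent{\it Step 2: An energy inequality.} Let $w=(u-M)_+$, and consider the flux
$$
d\nu=(w(x)-w(y))_+^{p-1}k(x,y)1_{\{|x-y|<1\}}\,dxdy .
$$
Let $\Psi$ be $\Phi$ or $\Phi\zeta_R^m$. Let $H:[0,\infty)\to[0,1]$ be Lipschitz and nondecreasing with $H(0)=0$, and write $H_x=H(w(x))$. We test the inequality for $u$ with $\Psi H(w)$.

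If $\Psi(x)>0$, the unit cube containing $x$ is not $u$-heavy. So the pairs with $|x-y|\ge1$ contribute at least $-CL\int\Psi H(w)$. For large $C_0$ this is at least $-\frac12\int u^q\Psi H(w)$. In the remaining pairs we may replace $u$ by $w$, because $H_y=0$ when $u(y)\le M$. Moreover, if $w(x)>w(y)$,
$$
\Psi(x)H_x-\Psi(y)H_y\ge\max\{\Psi(x),\Psi(y)\}(H_x-H_y)-(\Psi(y)-\Psi(x))_+ .
$$
Therefore
\begin{equation}\label{en}
\frac12\int u^q\Psi H(w)\,dx+\int\max\{\Psi(x),\Psi(y)\}(H_x-H_y)\,d\nu\le\int(\Psi(y)-\Psi(x))_+d\nu .
\end{equation}
Put
$$
Y=\int_{\{u>M\}}u^q\Phi\,dx,\qquad D=\int(\Phi(y)-\Phi(x))_+d\nu .
$$
Letting $H\uparrow1_{(0,\infty)}$ we obtain $Y\le2D$.

For a pair $(x,y)$ write
$$
\underline h=\min\{h(x),h(y)\},\quad\overline\zeta_R=\max\{\zeta_R(x),\zeta_R(y)\},\quad r_R=\min\{1,|x-y|/\ell_R\}.
$$
Call the pair {\it bad} if $h(x)<h(y)/2$, and define
$$
D'=\int_{\rm bad}\omega(x)h(y)^md\nu,\quad X_R=\int\omega(x)(\underline h\,\overline\zeta_R)^{m-1}r_R\,d\nu,\quad X_0=\int\omega(x)\underline h^m|x-y|\,d\nu .
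$$
These integrals and $D$ are finite, since $w$ has compact support, $w^{p-1}\in L^1$, and $w$ is locally in $W^{s,p}$ near the support of $h$. For nonnegative numbers,
\begin{equation}\label{prod}
(a'e'-ae)_+\le e'(a'-a)_++\min\{a,a'\}|e'-e| .
\end{equation}
For a pair which is not bad, $(h(y)^m-h(x)^m)_+\le C\underline h^{m-1}\sum\alpha_R\overline\zeta_R^{m-1}r_R$. Consequently
\begin{equation}\label{split}
D\le C\Big(D'+X_0+\sum\alpha_RX_R\Big).
\end{equation}

\noindent{\it Step 3: We claim that $D'\le CL\K$.} For $i\ge0$ let $a_i=\sum_{\ell_R=2^{-i}}\alpha_R1_{3R}$. Let $\mathcal N_i$ be the union of the cubes $S$ of side $2^{-i}$ with $\int_Sv\le C_1L\ell_S^\gamma$, where $C_1$ is a large constant.

Consider a bad pair with $2^{-j-1}\le|x-y|<2^{-j}$. Let $2^{-i_0}$ be the side of the largest $u$-heavy cube containing $x$, with $i_0=\infty$ if there is none. Then $x\in\mathcal N_i$ for all finite $i\le i_0$. Indeed, if $i<i_0$, the cube of side $2^{-i}$ containing $x$ is not $u$-heavy. If $i=i_0\ge1$, its parent is not. If $i=i_0=0$, the unit cube containing $y$ is not, since $h(y)>0$.

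Let $\widetilde\psi$ be the part of $\psi$ given by the cubes of side at least $2^{-i_0}$. If $i_0<\infty$ then $\widetilde\psi(x)\ge1$, and if $i_0=\infty$ then $\widetilde\psi=\psi$. In both cases
$$
\tfrac12h(y)\le\widetilde\psi(x)-\widetilde\psi(y)\le m\sum_{i\le i_0}a_i(x)\min\{1,2^{i-j}\}.
$$
So one term of the sum is at least $c\,2^{-\sigma|i-j|/(2m)}h(y)$, and
$$
h(y)^m\le C\sum_i1_{\mathcal N_i}(x)\,a_i(x)^m\,2^{\sigma|i-j|/2}\min\{1,2^{i-j}\}^m .
$$
Now $d\nu\le v(x)k\,dxdy$, and the integral of $k(x,\cdot)$ over the $j$-th annulus is at most $C2^{j\sigma}$. Since $m>2\sigma$, summation in $j$ gives
$$
D'\le C\sum_i2^{i\sigma}\int_{\mathcal N_i}\omega\,v\,a_i^m\,dx\le CL\sum_R\omega_R\alpha_R^m\ell_R^{d}\le CL\K .
$$
The last inequality uses $\alpha_R\le1$, $m\ge\theta'$ and (\ref{fK}).\smallskip

\noindent{\it Step 4: Absorption of $X_R$ and $X_0$.} We may assume $Y>0$. For $t>0$ take the concave function $H(w)=1-(1+w/t)^{-\eta}$. If $w(x)>w(y)$, then $H_x-H_y\ge H'(w(x))(w(x)-w(y))$. With $\xi=\underline h\,\overline\zeta_R$ and $\Delta=w(x)-w(y)$, Young's inequality gives, for $\delta>0$,
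\begin{equation}\label{young}
r_R\,\xi^{m-1}\Delta^{p-1}\le\delta\,\xi^m(H_x-H_y)\Delta^{p-1}+C_\delta\,\xi^{m-p}r_R^p\,H'(w(x))^{1-p}.
\end{equation}
From (\ref{en}) with $\Psi=\Phi\zeta_R^m$, and from (\ref{prod}),
$$
\int\omega(x)\xi^m(H_x-H_y)\,d\nu\le C(D_R+X_R),\qquad D_R=\int\zeta_R(y)^m(\Phi(y)-\Phi(x))_+d\nu .
$$
Since $\psi(y)<1$ whenever $\Phi(y)>0$, we have $\sum\alpha_RD_R\le D$.

Next, $\int_{|x-y|<1}\overline\zeta_R^{m-p}r_R^pk\,dy\le C\ell_R^{-\sigma}\Pi_R(x)$, and this integral vanishes unless $|x-x_R|\le C$. For small $\delta$ we deduce $X_R\le C\delta D_R+C_\delta Z_R$, where
$$
Z_R=\omega_R\ell_R^{-\sigma}\int_{|x-x_R|\le C}\Big(t^{p-1}+t^{-\eta(p-1)}h^{m-p}w^{(1+\eta)(p-1)}\Big)\Pi_R\,dx .
$$
Let $g=(\Phi w^q)^{1/\theta}$, $g^*=(\mathcal M(g^{1+\eta}))^{1/(1+\eta)}$ and $g_R=\inf_Rg^*$. Since $1+\eta<\theta$, the maximal theorem gives $\|g^*\|_\theta^\theta\le CY$. Also $\int g^{1+\eta}\Pi_R\le C|R|g_R^{1+\eta}$. We choose $t^{p-1}=\omega_R^{-1/\theta}g_R$. By the choice of $m$, we get $Z_R\le C\omega_R^{1/\theta'}\ell_R^{-\sigma}|R|g_R$. Therefore, by (\ref{fK}),
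\begin{equation}\label{XR}
\sum\alpha_RX_R\le C\delta D+C_\delta\int fg^*dx\le C\delta D+C_\delta\K^{1/\theta'}Y^{1/\theta}.
\end{equation}

For $X_0$ we take $t=M$ and $\Psi=\Phi$. On $\{w>0\}$ we have
$$
H'(w)^{1-p}=CM^{p-1}(u/M)^{(1+\eta)(p-1)}\le CM^{p-1-q}u^q .
$$
The same Young inequality, now with the weight $\underline h^m$ in all three terms, and (\ref{en}) give
\begin{equation}\label{X0}
X_0\le C\delta D+C_\delta M^{p-1-q}Y .
\end{equation}

\noindent{\it Step 5: Conclusion.} Insert Step 3, (\ref{XR}) and (\ref{X0}) into (\ref{split}). Fix $\delta$ small and then $C_0$ large. Since $Y\le2D<\infty$, we obtain $Y\le CL\K$. Finally,
$$
\int_{\{u>M\}}\omega\le2^mM^{-q}Y+\int_{\{\psi>1/2\}}\omega\le C\K+C\int f^{\theta'}\le C\K,
$$
which is (\ref{goal}).\fin

\section{The maximal solution}

We fix $\varepsilon_0$ so that $\kappa(E,Q)>\kappa_0$ implies $\Cp_Q(E)\ge\varepsilon_0$. If $d<0$, we also take $\varepsilon_0$ smaller than the capacity of a point.

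\subsection{From subsolutions to cascades}

\begin{proposition}\label{down}
Let $\gamma>0$, $\varepsilon\le\varepsilon_0$ and $A\ge1$. There is $L$, depending only on $A$ and the structural constants, with the following property. For every compactly supported $u\in\Su(K)$ and every dyadic length $\ell_0$, there is a cascade $\F$ on $K$ such that
\begin{equation}\label{load}
\tau_u(R)\le C\lambda\big(1+\tau_\F(R)\big)\qquad\mbox{whenever }\ell_R\le\ell_0 .
\end{equation}
Moreover, every $u$-heavy cube of side at most $\ell_0$ is heavy for $\F$.
\end{proposition}
\pf All cubes in this proof have side at most $\ell_0$. Let $c_Q|Q|$ be the left side of (\ref{capest}). Decomposing $v$ according to its level sets, we find $\sum c_Q\ell_Q^\gamma\le C\lambda^{-1}\int v<\infty$ and
\begin{equation}\label{l1}
\int v\,\Pi_R\le C\lambda\Big(\ell_R^\gamma+\sum_{\ell_Q\le\ell_R}c_Q\ell_Q^\gamma\Pi_R(x_Q)\Big).
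\end{equation}
We shall move the masses $c_Q\ell_Q^\gamma$ onto cubes of substantial capacity, without increasing their sum.\smallskip

\noindent{\it Step 1.} By (\ref{capest}), we can write $c_Q=\sum_{\ell_P=\ell_Q}c_{QP}$ with $0\le c_{QP}\le Ce^{-|x_P-x_Q|/\ell_Q}\kappa_u(P)$. Put $c_P'=\sum_Qc_{QP}$. Then $c'_P\le C\kappa_u(P)$ and $\sum c_P'\ell_P^\gamma=\sum c_Q\ell_Q^\gamma$.

If $|x_P-x_Q|\le\ell_R$, then $\Pi_R(x_Q)\le C\Pi_R(x_P)$. The other pairs contribute at most $C\ell_R^\gamma\sum_{j\ge0}2^{jb}e^{-2^{j-1}}$ to the sum in (\ref{l1}). So (\ref{l1}) holds with $c'$ in place of $c$.\smallskip

\noindent{\it Step 2.} Call $Q$ {\it fat} if $\kappa_u(Q)>\kappa_0$. For a cube $S$, let $\mathcal T(S)$ consist of the cubes $Q\subset S$ for which there is no fat $Q'$ with $Q\subset Q'\subsetneq S$. By Lemma \ref{rec},
$$
\beta_S:=\ell_S^{-\gamma}\sum_{Q\in\mathcal T(S)}c_Q'\ell_Q^\gamma\le C_2 .
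$$
The families $\mathcal T(F)$ with $F$ fat are disjoint, so $\sum_{F\,\rm fat}\beta_F\ell_F^\gamma<\infty$. Each cube of side at most $\ell_R$ belongs to $\mathcal T(F)$ for a fat $F$ with $\ell_F\le\ell_R$, or to $\mathcal T(S)$ for an $S$ with $\ell_S=\ell_R$. Hence
\begin{equation}\label{l2}
\int v\,\Pi_R\le C\lambda\Big(\ell_R^\gamma+\sum_{F\,{\rm fat},\ \ell_F\le\ell_R}\beta_F\ell_F^\gamma\Pi_R(x_F)\Big).
\end{equation}

\noindent{\it Step 3.} A fat cube meets $K$ or contains a $u$-heavy cube. So the fat cubes lie in a bounded set, and only finitely many are at distance $>\delta$ from $K$. For each side $\ell$, list the fat cubes of that side so that those inside any given larger cube are consecutive. Put $F$ in $\F$ when the partial sum of the numbers $\beta_F/C_2$ reaches a new integer at $F$.

The number of selected cubes of side $\ell$ is at most the full sum, so $\F$ satisfies condition (a) of Definition \ref{casc}. In a cube $S$, the number of selected cubes of side $\ell\le\ell_S$ is at least $\sum\beta_F/C_2-1$, where the sum is over the fat $F\subset S$ of side $\ell$. Since $\gamma>0$,
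$$
\sum_{F\,{\rm fat},\ F\subset S}\beta_F\ell_F^\gamma\le C_2\sum_{F\in\F,\ F\subset S}\ell_F^\gamma+C\ell_S^\gamma .
$$
Multiply by $\Pi_R(x_S)$ and sum over the cubes $S$ with $\ell_S=\ell_R$. With (\ref{l2}), this gives (\ref{load}).

Finally, $\lambda=(C_0L)^{1/\theta}$ with $\theta>1$, so we can choose $L$ with $L\ge C\lambda(1+A)$. By (\ref{load}), every $u$-heavy cube is then heavy for $\F$. Since the cubes of $\F$ are fat, condition (b) follows.\fin

\subsection{From cascades to subsolutions}

In this subsection the constants may also depend on $\varepsilon$, but not on $A$.

\begin{lemma}\label{block}
Let $F$ be a cube and $\mathcal H$ a family of subcubes of $F$ such that, for each $\delta>0$, only finitely many are at distance $>\delta$ from $K$. Assume that $\Cp_F(K\cup\bigcup\mathcal H)\ge\varepsilon$. Let $f_F=\sum\ell_R^{-b\theta}1_R$, summed over the maximal cubes of $\mathcal H$. Then there is $z_F\ge0$, supported in $CF$, such that
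$$
\Lo z_F+2z_F^q\le f_F\ \mbox{ in }K^c,\qquad\tau_{z_F}(R)\le C\ \mbox{ for }R\subset F,\qquad\big|\{z_F^{p-1}\ge c\ell_F^{-b}\}\big|\ge c|F| .
$$
\end{lemma}
\pf Let $\ell_F=1$. Consider the members of $\mathcal H$ of side at least $2^{-n}$ and the subcubes of $F$ of side $2^{-n}$ which meet $K$. Apply Lemma \ref{equi} to the maximal ones. For large $n$ the resulting measure $\mu_n$ satisfies
$$
c\le\|\mu_n\|\le1,\qquad\mu_n(R)\le\ell_R^d\quad(R\subset F).
$$
On each compact subset of $K^c$, its density is at most $f_F$ for large $n$.

Let $z_n$ be the solution in Lemma \ref{pot} with datum $t\mu_n$, where $0<t\le1$. By Lemma \ref{max}, $\Lo z_n+2z_n^q\le t\mu_n$ in all of $\R^N$. Lemmas \ref{pot} and \ref{wolff} give $\int z_n^q\le Ct^\theta\|\mu_n\|$. We fix $t$ so small that $2\int z_n^q\le t\|\mu_n\|/2$.

Test the equation with a Lipschitz $\phi$, $0\le\phi\le1$, equal to $1$ on $3F$ and supported in $5F$. This gives
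$$
t\|\mu_n\|/2\le\mathcal E(z_n,\phi)\le C\int z_n^{p-1}.
$$
For the last inequality, the pairs with $|x-y|\ge\frac1{10}$ are estimated directly. The other pairs with $\phi(x)\neq\phi(y)$ stay away from $F$, where Lemma \ref{int} applies. Thus $\int z_n^{p-1}\ge c$ and $\int z_n^q\le C$.

Now let $S$ be any cube of side $r=2^{-i}\le1$. In the bound of Lemma \ref{pot} we have $y_R\le\ell_R^{-b}$. So the cubes with $\ell_R\ge r$ and the last term contribute at most $Cr^{-b}$ to $z_n^{p-1}$. The other cubes contribute at most
$$
C\sum_{j>i}2^{(j-i)\sigma/2}\sum_{\ell_R=2^{-j}}y_R1_{3R}.
$$
The integral of this over $S$ is at most $Cr^\sigma\mu_n(3S)\le Cr^\gamma$. Hence $\int_Sz_n^{p-1}\le Cr^\gamma$, and so $\tau_{z_n}(R)\le C$ for $R\subset F$.

By Lemma \ref{pot}, the $z_n$ are locally uniformly bounded in $K^c$. Lemma \ref{comp} provides a limit $z_F$, with $\int z_F^{p-1}\ge c$ and $\int z_F^q\le C$. These two bounds and H\"older's inequality give the last assertion.\fin

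\begin{proposition}\label{up}
Let $A\ge A_0$, with $A_0$ large. For every cascade $\F$ on $K$ there is $w\in\Su(K)$ with $\tau_w(R)\ge c\,\tau_\F(R)$ for all $R$.
\end{proposition}
\pf Let $\dist(R,K)>\delta$. If $\ell_R$ is small, condition (a) shows that all the cubes counted in $\tau_\F(R)$ are within $\delta/2$ of $K$. Then $\tau_\F(R)\le C_\delta\ell_R^{b\theta}\sum\ell_F^\gamma$, and $R$ is not heavy. So Lemma \ref{block} applies to each $F\in\F$, with $\mathcal H$ the family of heavy subcubes of $F$.

Put $w=\sup_Fz_F$. It has compact support, and $\int w^{p-1}\le C\sum\ell_F^\gamma<\infty$. Near any compact subset of $K^c$, only finitely many $z_F$ and $f_F$ are nonzero.

Let $E_F=\{z_F^{p-1}\ge c\ell_F^{-b}\}\subset CF$. For a fixed side these sets have bounded overlap, and the numbers $\ell_F^{-b}$ form a geometric sequence. Therefore $\sum_F\ell_F^{-b}1_{E_F}\le Cw^{p-1}$. Integrating against $\Pi_R$ gives $\tau_w(R)\ge c\,\tau_\F(R)$.

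It remains to show that $w$ is a subsolution. Apply Lemma \ref{max} to finite subfamilies, and let them increase to $\F$. By monotone convergence,
$$
\Lo w+w^q\le\max_{F:\ z_F=w}\big(f_F-z_F^q-G_F\big)_+\quad{\rm in}\ K^c,
$$
where $G_F$ is the gain of $w$ over $z_F$ defined in that lemma. Suppose $z_F(x)=w(x)$ and $f_F(x)>z_F(x)^q$. Then $x$ lies in a maximal heavy subcube $R$ of $F$, with $f_F(x)=\ell_R^{-b\theta}$ and $w(x)^{p-1}\le\ell_R^{-b}$. By (\ref{gain}),
$$
G_F(x)\ge\ell_R^{-b\theta}(cA-C)\ge f_F(x)
$$
if $A_0$ is large. So the right side above vanishes.\fin

\subsection{Proof of Theorem \ref{T1}}

One more consequence of the nonlocal gain is needed.

\begin{lemma}\label{low}
Let $u\in\Su(K)$, let $B\Subset K^c$ be a ball of radius $r$, and let $\tau=\tau_u(B)$. Then $U_K^{p-1}\ge cr^{-b}\min\{\tau,\tau^{1/\theta}\}$ on a subset of $B$ of measure at least $c|B|$.
\end{lemma}
\pf Let $r=1$, and let $z\in W_0^{s,p}(B)$ solve $\Lo z=1$. Then $0\le z\le C$. Testing with a fixed function gives $\int z=\mathcal E(z,z)\ge c$. So $z\ge c$ on a set of measure at least $c$. By Lemma \ref{max}, $\Lo(tz)+(tz)^q\le(t^{p-1}+Ct^q)1_B$ in $\R^N$. By (\ref{gain}), the gain of $\max\{u,tz\}$ over $tz$ is at least $c\tau-Ct^{p-1}$ at the points of $B$ where $tz\ge u$. Hence $\max\{u,tz\}\in\Su(K)$ for $t^{p-1}=c\min\{\tau,\tau^{1/\theta}\}$, with $c$ small.\fin

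The lower bound in (\ref{two}) is Proposition \ref{up}. If $\gamma>0$, the upper bound follows from Proposition \ref{down}, since $U_K$ is an increasing limit of compactly supported elements of $\Su(K)$. If $\gamma\le0$, then $d<0$, and any finite family of cubes containing a given point of $K$ is a cascade. So $\tau_K(R)=\infty$ for all $R$, and (\ref{two}) holds in this case too.\smallskip

\noindent$(i)$ A nonempty cascade gives a nonzero element of $\Su(K)$ by Proposition \ref{up}. If $\Cp(K)>0$, so does Lemma \ref{block}, applied with $\mathcal H=\emptyset$ and a suitable $\varepsilon$.

Conversely, assume that $\Cp(K)=0$ and that there is no nonempty cascade. Then $d\ge0$, so $\gamma>0$. Let $u\in\Su(K)$ have compact support. By Proposition \ref{down}, with $\ell_0$ arbitrary, no cube is $u$-heavy. Thus $\kappa_u\equiv0$, and (\ref{capest}) gives $v\le\lambda\ell^{-b}$ a.e. for every dyadic $\ell$. Hence $u=0$.\smallskip

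\noindent$(ii)$ By (\ref{two}), $\|U_K\|_*<\infty$. Lemmas \ref{int} and \ref{comp} show that $U_K\in\Su(K)$. Given a ball $B\Subset K^c$, solve the equation in $B$ with exterior datum $U_K$. The solution is at least $U_K$ by comparison, and it belongs to $\Su(K)$ by the second part of Lemma \ref{max}. So it equals $U_K$.\smallskip

\noindent$(iii)$ By (\ref{two}), $\sup_{u\in\Su(K)}\tau_u(B)=\infty$ for every ball $B$. By Lemma \ref{low}, the set $\{U_K=\infty\}$ fills a fixed fraction of every ball $B\Subset K^c$. By Lebesgue's density theorem, it has full measure.\fin

\section{Explicit criteria and examples}

Let $\rho=\dist(\cdot,K)$, and $\rho_r=\min\{\rho,r\}$ for $0<r\le\infty$. For $u\in\Su(K)$ put
$$
T_r(x)=\int\frac{v(y)\,dy}{(\rho_r(x)+|x-y|)^{N+\sigma}},\qquad T=T_\infty .
$$
By Lemma \ref{int} and Jensen's inequality,
\begin{equation}\label{KO}
\fint_{B(x,\rho_r(x)/8)}v\,dy\le C\,T_r(x)^{1/\theta}\qquad(x\notin K).
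\end{equation}
The functions $\rho_r$ and $T_r$ vary by bounded factors on the balls $B(x,\rho_r(x)/4)$. So such mean inequalities can be integrated in $x$ by Fubini's theorem.

\subsection{Proof of Theorem \ref{T2}}

Let $u\in\Su(K)$ and $X=\|u\|_*$. By (\ref{KO}), $X\le C\int T^{1/\theta}(1+|x|)^{-N-\sigma}dx$. Outside $B_2$ we have $T\le CX$. Let $\mu$ be the image of $v1_{B_3}dy$ under a measurable nearest point map $y\mapsto y'\in K$. Since $|x-y'|\le\rho(x)+2|x-y|$,
$$
T(x)\le CX+C\int|x-y'|^{-N-\sigma}d\mu(y')\qquad(x\in B_2).
$$
As $\|\mu\|\le CX$ and $\Gamma(K)\ge c$, we obtain $X\le C\,\Gamma(K)X^{1/\theta}$. This is the upper bound.

Now let $q<q^*$. We may assume $\|U_K\|_*<\infty$, and we take $u=U_K$. Points have positive capacity. For $x\in B_2\setminus K$, apply Lemma \ref{block} with $\mathcal H=\emptyset$ to a cube of side comparable to $\rho(x)$ which contains a point of $K$ nearest to $x$. This gives $T(x)\ge c\rho(x)^{-b\theta}$. Lemma \ref{low} then yields
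\begin{equation}\label{rev}
\fint_{B(x,\rho(x)/8)}v\,dy\ge c\,T(x)^{1/\theta}.
\end{equation}
For a measure $\mu$ write $V_\mu(x)=\int(\rho(x)+|x-y|)^{-N-\sigma}d\mu(y)$. Let $\mu$ be a probability measure on $K$, and let $\nu=v1_{B_3}dy$. Then $V_\mu(x)$ is comparable to $\int|x-y|^{-N-\sigma}d\mu(y)$, and $T\ge V_\nu$. The kernel of $V$ is a decreasing function of $|x-y|$ for fixed $x$. Therefore
$$
\frac{V_\mu(x)}{T(x)}\le\mathcal M_\nu\mu(x):=\sup_{r>0}\frac{\mu(B_r(x))}{\nu(B_r(x))}.
$$
By the Besicovitch covering theorem, $\nu(\{\mathcal M_\nu\mu>t\})\le C/t$. Using (\ref{rev}) and $1/\theta<1$, we conclude that
$$
\int_{B_2}V_\mu^{1/\theta}dx\le C\int(V_\mu/T)^{1/\theta}d\nu\le C\int(\mathcal M_\nu\mu)^{1/\theta}d\nu\le C\|\nu\|^{1/\theta'}.
$$
Hence $\Gamma(K)\le C\|U_K\|_*^{1/\theta'}$.\fin

We record a simple bound for $\Gamma$. Let $N_j$ be the number of cubes of side $2^{-j}$ whose closure meets $K$. For a probability measure $\mu$ on $K$, H\"older's inequality gives $\int\mu(B(x,2^{-j}))^{1/\theta}dx\le C2^{-jN}N_j^{1/\theta'}$. Splitting the kernel into dyadic annuli, we get
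\begin{equation}\label{box}
\Gamma(K)\le C\sum_{j\ge0}\big(N_j2^{-j\gamma}\big)^{1/\theta'}.
\end{equation}
In particular, $U_K$ is finite whenever the upper box dimension of $K$ is less than $\gamma$.

\subsection{Proof of Theorem \ref{T3} $(i)$ and $(ii)$}

In the rest of the paper $q\ge q^*$, so that $0\le d<\gamma<N$.

\begin{lemma}\label{aik}
Let $b<b'<(N+\sigma)/(\theta-1)$. Assume that $\int_B\rho_r^{-b'}dx\le C_Kr^{N-b'}$ for every $r>0$ and every ball $B$ of radius $r$. Then $\tau_u(R)\le C(b',C_K)$ for all $u\in\Su(K)$ and all $R$. If the assumption holds only for the balls in a neighbourhood of $x_0$, the conclusion holds for all sufficiently small $R$ near $x_0$.
\end{lemma}
\pf Let $B$ have radius $r$, and put $a=b'(\theta-1)\in(\sigma,N+\sigma)$. Then
$$
\int_{2B}\frac{\rho_r(x)^a\,dx}{(\rho_r(x)+|x-y|)^{N+\sigma}}\le Cr^{a-\sigma}\Pi_B(y).
$$
By (\ref{KO}) and H\"older's inequality,
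$$
\int_Bv\le C\Big(\int_{2B}T_r\rho_r^a\Big)^{1/\theta}\Big(\int_{2B}\rho_r^{-b'}\Big)^{1/\theta'}\le Cr^\gamma\tau_u(B)^{1/\theta}.
$$
Apply this to the balls $2^jB$, and use $\tau_u(2^jB)\le2^{jb\theta}\tau_u(B)$. We obtain
$$
\tau_u(B)\le Cr^{-\gamma}\sum_{j\ge0}2^{-j(N+\sigma)}\int_{2^jB}v\le C\sum_{j\ge0}2^{-j\sigma}\tau_u(B)^{1/\theta}.
$$
So $\tau_u(B)\le C$. In the local case, the region outside a fixed neighbourhood of $x_0$ adds to $\tau_u(B)$ a term $O(r^{b\theta}\|u\|_*)$, which tends to $0$ with $r$.\fin

\noindent$(i)$ The hypothesis means that, for some $t<\gamma$, each set $K\cap B_r(x)$ is covered by $C(r/\delta)^t$ balls of radius $\delta$, for all $\delta<r$. This implies the assumption of Lemma \ref{aik} for $b'$ close to $b$. Hence $U_K$ is finite. Moreover, if $L$ is large, no cube is $u$-heavy for any $u$. If $\Cp(K)=0$, then (\ref{capest}) gives $v\le\lambda\ell^{-b}$ for all dyadic $\ell$, so $K$ is removable. The converse is contained in Theorem \ref{T1}.\smallskip

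\noindent$(ii)$ Let $K$ be countable, so that $\Cp(K)=0$. Take $A$ large, and suppose that $\F$ is a nonempty cascade on $K$. Each $F\in\F$ contains a heavy cube $R$. If $F$ had the smallest side in $\F$, we would get $\tau_\F(R)\le C<A$. So $\F$ contains arbitrarily small cubes.

Let $K'\subset K$ be the nonempty compact set of points at which these cubes accumulate. Then $\F$ is a cascade on $K'$. Being countable, $K'$ has an isolated point $x_0$. Proposition \ref{up} gives $w\in\Su(K')$ with $\tau_w(R)\ge cA$ for arbitrarily small cubes $R$ arbitrarily close to $x_0$. Near an isolated point, the assumption of Lemma \ref{aik} holds with $b'<N$ and structural constants. For large $A$ this is a contradiction, and Theorem \ref{T1}\,$(i)$ applies.\fin

\subsection{Proof of Theorem \ref{T3} $(iii)$ and $(iv)$}

Fix a self-similar Cantor set $E\subset Q_0$ of dimension strictly between $d$ and $\gamma$. It has positive capacity. Take
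$$
\varepsilon=\min\{\varepsilon_0,\Cp(E)\},\qquad A=\max\{A_0,1\},\qquad A'=A(1+\sqrt N)^{N+\sigma}.
$$
For a cube $F$, let $\mathcal R(F)$ be the family of subcubes of side $2^{-n_0}\ell_F$ which meet the rescaled copy of $E$ in $F$. We fix $n_0$ so large that
\begin{equation}\label{half}
2^NA'\sum_{R\in\mathcal R(F)}\ell_R^\gamma\le\tfrac12\ell_F^\gamma .
\end{equation}

To each sequence $\xi\in\{0,1\}^{\mathbb N}$ we associate a compact set $E_\xi$. Start from one subcube of $Q_0$ whose closure lies in $B_1$. At stage $n$ we have finitely many equal cubes, and we proceed as follows.
\begin{enumerate}
\item Replace each cube by one subcube. All of these have the same side $\ell\le2^{-n}$, so small that $\sum\ell^{1/n}\le1$ and the union of their closures has measure at most $4^{-n}$ and capacity at most $1/n$. If $\xi_n=0$, the stage ends here.
\item If $\xi_n=1$, divide these subcubes into equal cubes $F$, so small that $\sum\ell_F^\gamma\ge n+A'$ within each subcube. This is possible since $\gamma<N$. Then replace every $F$ by $\mathcal R(F)$.
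\end{enumerate}
The choices at stage $n$ depend only on $\xi_1,\dots,\xi_n$. Let $E_\xi$ be the intersection of the closures of the successive unions. It has zero capacity and zero Hausdorff dimension, and it depends continuously on $\xi$. It is finite if $\xi$ belongs to the set $\mathcal D$ of eventually vanishing sequences.

Let $\xi\notin\mathcal D$, and choose $n$ with $\xi_n=1$. We build a cascade $\F$, starting from all the cubes $F$ of stage $n$. Suppose $F$ has been selected and $R\in\mathcal R(F)$. At the next stage with digit $1$, one subcube of $R$ is divided into cubes $F'$. Inside it choose a cube $R'$, a union of cubes $F'$, such that
$$
A'\ell_R^\gamma\le\sum_{F'\subset R'}\ell_{F'}^\gamma\le2^NA'\ell_R^\gamma,
$$
and select these $F'$. We take all the $R'$ of one stage to have the same side.

Every such $R$ is heavy, so condition (b) holds. By (\ref{half}), the total mass $S_i=\sum\ell_F^\gamma$ of the $i$-th selected generation satisfies $S_i\le2^{-i}S_0$. Thus $\F$ is a cascade on the set $K'\subset E_\xi$ of its accumulation points, and also on $E_\xi$. Since $\tau_\F(Q_0)\ge cn$ and $n$ is arbitrarily large, Theorem \ref{T1} gives $U_{E_\xi}\equiv\infty$. It also gives $U_{K'}\neq0$.

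To see that $U_{K'}$ is finite, we estimate the terms $N_j2^{-j\gamma}$ of (\ref{box}) between the $i$-th generation and the next. For the $n_0$ scales between $\ell_F$ and $\ell_R$, they are at most $CS_i$. Between $\ell_R$ and $\ell_{R'}$, they are at most $CS_i(2^{-j}/\ell_R)^\gamma$. Between $\ell_{R'}$ and $\ell_{F'}$, they are at most $CS_{i+1}(2^j\ell_{F'})^{b}$. The series in (\ref{box}) therefore converges. By Theorems \ref{T2} and \ref{T1}, $U_{K'}$ is a nontrivial solution. This proves $(iii)$, with $K''=E_\xi$.

For a nonempty compact set $X\subset\{0,1\}^{\mathbb N}$, let $K_X=\bigcup_{\xi\in X}E_\xi$. This set is compact and depends continuously on $X$. Its measure is at most $2^n4^{-n}$ for every $n$, hence zero. If $X\subset\mathcal D$, then $K_X$ is countable, and so removable by $(ii)$. Otherwise $K_X$ contains some $E_\xi$ with $\xi\notin\mathcal D$, and $U_{K_X}\equiv\infty$.

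A Borel class as in $(iv)$ would therefore make $\{X:X\subset\mathcal D\}$ a Borel set. This contradicts Hurewicz's theorem that the compact subsets of $\mathcal D$ form a complete coanalytic set, which is not Borel; see \cite{KLW} or \cite[\S27]{Ke}.\fin

\begin{thebibliography}{99}\small

\bibitem{AH} D. R. Adams and L. I. Hedberg, {\it Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{AGHW} W. Ao, M. d. M. Gonz\'alez, A. Hyder and J. Wei, Removability of singularities and superharmonicity for some fractional Laplacian equations, arXiv:2001.11683.

\bibitem{BP} P. Baras and M. Pierre, Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires, {\it Ann. Inst. Fourier} 34 (1984).

\bibitem{BNV} M.-F. Bidaut-V\'eron, Q.-H. Nguyen and L. V\'eron, Quasilinear Lane--Emden equations with absorption and measure data, {\it J. Math. Pures Appl.} 102 (2014).

\bibitem{BV} H. Brezis and L. V\'eron, Removable singularities for some nonlinear elliptic equations, {\it Arch. Rational Mech. Anal.} 75 (1980).

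\bibitem{CFQ} H. Chen, P. Felmer and A. Quaas, Self-generated interior blow-up solutions in fractional elliptic equation with absorption, arXiv:1311.6607.

\bibitem{CV1} H. Chen and L. V\'eron, Weakly and strongly singular solutions of semilinear fractional elliptic equations, arXiv:1307.7023.

\bibitem{CV2} H. Chen and L. V\'eron, Semilinear fractional elliptic equations involving measures, {\it J. Differential Equations} 257 (2014).

\bibitem{CV3} H. Chen and L. V\'eron, Singularities of fractional Emden's equations via Caffarelli--Silvestre extension, {\it J. Differential Equations} (2023), arXiv:2206.04353.

\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, Local behavior of fractional $p$-minimizers, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016).

\bibitem{DK} K. Dunst and T. Klimsiak, Isolated singularities and measure data problems for semilinear equations driven by stable L\'evy operators, arXiv:2607.27954.

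\bibitem{G} K. T. Gkikas, Nonlinear nonlocal equations involving subcritical or power nonlinearities and measure data, arXiv:2307.07769.

\bibitem{HW} L. I. Hedberg and T. H. Wolff, Thin sets in nonlinear potential theory, {\it Ann. Inst. Fourier} 33 (1983).

\bibitem{Ke} A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KLW} A. S. Kechris, A. Louveau and W. H. Woodin, The structure of $\sigma$-ideals of compact sets, {\it Trans. Amer. Math. Soc.} 301 (1987).

\bibitem{KLL} M. Kim, K.-A. Lee and S.-C. Lee, The Wiener criterion for nonlocal Dirichlet problems, {\it Comm. Math. Phys.} 400 (2023), arXiv:2203.16815.

\bibitem{KL} M. Kim and S.-C. Lee, Singularities of solutions of nonlocal nonlinear equations, arXiv:2410.13292.

\bibitem{KKP} J. Korvenp\"a\"a, T. Kuusi and G. Palatucci, Fractional superharmonic functions and the Perron method for nonlinear integro-differential equations, {\it Math. Ann.} 369 (2017).

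\bibitem{KMS} T. Kuusi, G. Mingione and Y. Sire, Nonlocal equations with measure data, {\it Comm. Math. Phys.} 337 (2015).

\bibitem{La} D. A. Labutin, Wiener regularity for large solutions of nonlinear equations, {\it Ark. Mat.} 41 (2003).

\bibitem{MV} M. Marcus and L. V\'eron, Maximal solutions for $-\Delta u+u^q=0$ in open and finely open sets, {\it J. Math. Pures Appl.} 91 (2009).

\bibitem{PV} N. C. Phuc and I. E. Verbitsky, Quasilinear and Hessian equations of Lane--Emden type, {\it Ann. of Math.} 168 (2008).

\bibitem{QV} S. Quinn and I. E. Verbitsky, A sublinear version of Schur's lemma and elliptic PDE, {\it Anal. PDE} 11 (2018), arXiv:1702.02682.

\bibitem{V} L. V\'eron, Singular solutions of some nonlinear elliptic equations, {\it Nonlinear Anal.} 5 (1981).

\end{thebibliography}
\end{document}
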